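\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[textwidth=16cm,textheight=22cm]{geometry}

\newtheorem{lem}{Lemma}[section]
\newtheorem{thm}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prob}[lem]{Problem}
\theoremstyle{definition}
\newtheorem{remark}[lem]{Remark}

\title{Sharp lower bounds for cubic vertices and 3-lines\\ in minimal matching covered graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A matching covered graph is \emph{minimal} if none of its edges can be deleted without destroying this property. A \emph{3-line} is an edge joining two cubic vertices. He, Lu and Zhang proved that a minimal matching covered graph with minimum degree 3 has at least four cubic vertices and two nonadjacent 3-lines. We prove that, with one exception for each order $n$, such a graph has at least $n/2+4-t$ cubic vertices, where $t\le n/2-1$ is the largest number of parts of order at least four into which it can be split along 2-vertex cuts. In particular, a 3-connected minimal matching covered graph other than $K_4$ has at least $n/2+3$ cubic vertices. The bound is attained for every $t$ and every even $n\ge 2t+16$. We also show that a minimal matching covered graph with minimum degree 3, maximum degree $\Delta$ and $m$ edges has at least $\Delta$ cubic vertices and at least $m-2n+4$ pairwise nonadjacent 3-lines. These bounds are sharp too. Finally, we determine all such graphs with exactly four cubic vertices, and all those with exactly two 3-lines.
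\end{abstract}

\section{Introduction}

All graphs are finite and loopless, and parallel edges are permitted. For general terminology in matching theory, see \cite{LP86,LM24}. We write $d_G(v)$, or $d(v)$, for the degree of a vertex $v$, and $\delta(G)$ and $\Delta(G)$ for the least and the greatest degree in $G$. The number of vertices of degree $i$ is $n_i(G)$. A vertex of degree 3 is \emph{cubic}, and a \emph{$k$-line} is an edge joining two vertices of degree $k$. A \emph{2-cut} is a set of two vertices whose deletion disconnects the graph.

A connected graph with at least one edge is \emph{matching covered} if its perfect matchings cover all its edges. An edge $e$ of such a graph $G$ is \emph{removable} if $G-e$ is again matching covered, and $G$ is \emph{minimal} if it has no removable edge.

Lov\'asz and Plummer \cite{LP77} showed that a minimal matching covered bipartite graph other than $K_2$ has linearly many 2-lines. Nonbipartite graphs behave differently. Their minimum degree may be 3, although it is never larger \cite{HLX}. Zhang, Wang and Yuan \cite{ZWY} found four cubic vertices in every bicritical graph without removable edges, and He, Lu and Zhang extended this as follows.

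\begin{thm}[\cite{HLZ}]\label{thm:old}
A minimal matching covered graph with minimum degree at least 3 has two nonadjacent 3-lines, and hence at least four cubic vertices.
\end{thm}

For $k\ge2$, let $G_k$ have the vertices $u_1,v_1,\dots,u_k,v_k$, the edges $u_1v_1$ and $u_kv_k$, and all four edges between $\{u_i,v_i\}$ and $\{u_{i+1},v_{i+1}\}$ for $1\le i<k$. Thus $G_2=K_4$. It is shown in \cite{HLZ} that $G_k$ attains both bounds of Theorem \ref{thm:old} when $k\ge3$.

The graph $G_k$ has many 2-cuts. Our first result shows that 2-cuts are the only obstacle to a linear bound. Let $t(G)$ be the largest number of bags in a tree-decomposition of $G$ in which every bag has at least four vertices and adjacent bags share exactly two vertices. If $G$ has order $n\ge4$, then $1\le t(G)\le n/2-1$, and $t(G)=1$ if $G$ is 3-connected.

\begin{thm}\label{thm:main}
Let $G$ be a minimal matching covered graph of order $n\ge4$. If $G\not\cong G_{n/2}$, then
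\[
3n_2(G)+n_3(G)\ \ge\ \frac n2+4-t(G).
\]
\end{thm}

\begin{cor}\label{cor:3conn}
A 3-connected minimal matching covered graph of order $n\ge6$ has at least $n/2+3$ cubic vertices and at least six 3-lines.
\end{cor}

The next two bounds do not depend on the number of 2-cuts.

\begin{thm}\label{thm:dense}
Let $G$ be a minimal matching covered graph with $n\ge4$ vertices and $m$ edges.\\
{\rm (i)} $G$ has at least $m-2n+4$ pairwise nonadjacent 3-lines.\\
{\rm (ii)} If $\delta(G)\ge3$, then $G$ has at least $\Delta(G)$ cubic vertices.
\end{thm}

A graph of even order $n$ that is not cubic has at most $n/2-1$ pairwise nonadjacent 3-lines. So (i) also implies the bound $m\le(5n-10)/2$ for $n\ge6$, which was proved in \cite{HLZ2}.

We also settle both cases of equality in Theorem \ref{thm:old}. To \emph{glue} two disjoint graphs is to identify an edge of one with an edge of the other, together with their ends, and then delete this edge. A \emph{chain} is obtained from graphs $L_1,\dots,L_r$ ($r\ge2$) by gluing $L_i$ to $L_{i+1}$ for each $i<r$, subject to two conditions:
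\begin{itemize}
\item $L_1$ and $L_r$ are copies of $K_4$;
\item every other $L_i$ is $K_4$ or the triangular prism, and each edge of $L_i$ shares a vertex with one of the two edges along which $L_i$ is glued.
\end{itemize}
Since $K_4$ and the prism are bicritical and have no removable edges, the same holds for every chain by Lemma \ref{lem:glue}. The cubic vertices of a chain are those lying in just one $L_i$. Hence a chain has exactly two 3-lines.

\begin{thm}\label{thm:equal}
Let $G$ be a minimal matching covered graph of order $n$ with $\delta(G)\ge3$.\\
{\rm (i)} $G$ has exactly four cubic vertices if and only if $G\cong G_{n/2}$.\\
{\rm (ii)} $G$ has exactly two 3-lines if and only if $G$ is a chain.
\end{thm}

To \emph{inflate} an edge is to glue a copy of $K_4$ along it.

\begin{remark}
Both parts of Theorem \ref{thm:dense} are sharp. For (i), add $a\ge0$ edges $u_2v_2$ to $G_k$ ($k\ge3$) and inflate them. The resulting graph is minimal by Lemma \ref{lem:glue}, and it has exactly $a+2=m-2n+4$ 3-lines. This covers all even $n\ge6$ and all $m$ with $2n-2\le m\le(5n-10)/2$.

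For (ii), let $j\ge2$. Take a path $x_0x_1\dots x_j$, add vertices $y_1,\dots,y_j$ with $y_i$ adjacent to $x_{i-1}$ and $x_i$, and add a vertex $h$ adjacent to $x_0,x_j,y_1,\dots,y_j$. This graph $F_j$ is a chain of $j$ copies of $K_4$, and $n_3(F_j)=\Delta(F_j)=j+2$.
\end{remark}

\begin{remark}
Both bounds of Corollary \ref{cor:3conn} are attained for every even $n\ge18$. Take three vertices $b_1,b_2,b_3$ and three disjoint graphs $Q_i=F_{j_i}-h$ with $j_i\ge2$. In $Q_i$, join $x_0$ to $b_{i-1}$, $x_{j_i}$ to $b_{i+1}$, and every $y_l$ to $b_i$, reading the indices of the $b_i$ modulo 3. The resulting graph is matching covered, since it arises by splicing the $F_{j_i}$ with a copy of $K_{3,3}$ with parallel edges. The cuts around the $Q_i$ are tight, so it is minimal by Lemma \ref{lem:tight}. Every vertex of $Q_i$ is joined to $b_1,b_2,b_3$ by three internally disjoint paths through $Q_i$, so the graph is 3-connected. It has $n=2(j_1+j_2+j_3)+6$ vertices, exactly $n/2+3$ cubic vertices and exactly six 3-lines.

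Now inflate a 3-line of $Q_1$, then the new 3-line, and so on, $t-1$ times in all. Each step preserves minimality and the number of cubic vertices. It adds two vertices and exactly one 2-cut, whose deletion leaves two components. The graph $G$ so obtained has $t(G)=t$. Thus Theorem \ref{thm:main} is attained, with $\delta(G)=3$, for every $t\ge1$ and every even $n\ge2t+16$.
\end{remark}

Section 2 collects known facts. Sections 3 and 4 bound the number of nonremovable edges in bipartite and in bicritical graphs. Section 5 combines these bounds along a decomposition by maximal barriers, of the kind used in \cite{HLX,HLZ}. Section 6 states an open problem.

\section{Preliminaries}

We write $x^+=\max\{x,0\}$ and $|G|=|V(G)|$. For $X\subseteq V(G)$, let $\overline X=V(G)\setminus X$, let $N_G(X)$ be the set of vertices of $\overline X$ with a neighbor in $X$, and let $\partial(X)$ be the set of edges between $X$ and $\overline X$. The \emph{contractions} of the cut $\partial(X)$ are the graphs $G/X$ and $G/\overline X$, obtained by shrinking one shore to a vertex. The cut is \emph{trivial} if a shore is a single vertex, and \emph{tight} if every perfect matching contains exactly one of its edges. For a set $Z$ of edges, $V(Z)$ is the set of their ends.

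In a matching covered graph $G$, let $\eta(G)$ be the number of nonremovable edges, and let $\eta_G(v)$ be the number of those incident with $v$. Parallel edges are removable, and duplicating an edge does not affect the removability of the other edges. If $|G|\ge4$, then $G$ is 2-connected, so the edges at a vertex of degree 2 are nonremovable.

\begin{lem}[\cite{Lov87,CLM99}]\label{lem:tight}
Both contractions of a tight cut of a matching covered graph $G$ are matching covered. If the cut is nontrivial, an edge is removable in $G$ if and only if it is removable in each contraction containing it.
\end{lem}

A nonempty set $B$ of vertices of a matching covered graph $G$ is a \emph{barrier} if $G-B$ has $|B|$ odd components. It is \emph{nontrivial} if $|B|\ge2$. A barrier $B$ is independent, all components of $G-B$ are odd, and the cuts around them are tight.

A graph of order at least four is \emph{bicritical} if deleting any two vertices leaves a graph with a perfect matching. Equivalently, it is matching covered and has no nontrivial barrier \cite{LP86}. By deleting two neighbors of $A$, we see that in a bicritical graph
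\begin{equation}\label{eq:indep}
|N(A)|\ge|A|+2\quad\text{for every nonempty independent set }A.
\end{equation}
In particular, every vertex has at least three neighbors.

A matching covered graph without nontrivial tight cuts is a \emph{brace} if it is bipartite, and a \emph{brick} otherwise. The bricks are exactly the 3-connected bicritical graphs \cite{ELP}. We write $H[B,I]$ for a bipartite graph with sides $B$ and $I$.

\begin{lem}[\cite{LP86,Lov87,CLM99}]\label{lem:bipfacts}
Let $H[B,I]$ be a matching covered bipartite graph.\\
{\rm (i)} Every nonempty proper subset $A$ of a side satisfies $|N(A)|\ge|A|+1$.\\
{\rm (ii)} Every tight cut has a shore $X$ such that $|X\cap I|=|X\cap B|+1$ and all edges of the cut join $X\cap I$ to $\overline X\cap B$.\\
{\rm (iii)} If $H$ is a brace of order at least six, then all its edges are removable.
\end{lem}

An edge $f$ \emph{depends on} an edge $e$ if every perfect matching containing $f$ contains $e$. No edge of a matching covered graph depends on two adjacent edges. A brick is \emph{near-bipartite} if deleting some two edges leaves a matching covered bipartite graph. The theory of removable classes gives the following.

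\begin{lem}[\cite{Lov87,CLM99}]\label{lem:depend}
Let $L$ be a brick that is not near-bipartite. For every edge $e$ of $L$, some removable edge depends on $e$. In particular, $L$ has at least three removable edges.
\end{lem}

\begin{lem}\label{lem:glue}
Let $J$ be the union of two subgraphs $J_1$ and $J_2$, each of order at least three, with $V(J_1)\cap V(J_2)=\{u,v\}$. Then $J$ is bicritical if and only if $J_1+uv$ and $J_2+uv$ are bicritical. In that case every edge of $J$ joining $u$ and $v$ is removable, and any other edge of $J_i$ is removable in $J$ if and only if it is removable in $J_i+uv$.
\end{lem}
\begin{proof}
The first assertion is well known; see \cite[Chapter 5]{LP86}. Suppose that $J$ is bicritical. The cut $\partial(V(J_1)\setminus\{v\})$ is tight by parity. By \eqref{eq:indep}, each of $u$ and $v$ has at least two neighbors in each $J_i-u-v$. So the contractions of this cut are $J_1$ and $J_2$, each with at least two further edges $uv$. An edge of $J_i$ can occur in the other contraction only as one of the parallel edges $uv$. Now apply Lemma \ref{lem:tight}.
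\end{proof}

\section{Nonremovable edges in bipartite graphs}

Let $H[B,I]$ be a matching covered bipartite graph of order at least four. For $q\in I$, put
\[
\sigma_H(q)=\begin{cases}(\eta_H(q)-1)^+&\text{if }d(q)\ge3,\\ 0&\text{if }d(q)=2,\end{cases}
\qquad\text{and let}\quad \sigma(H)=\sum_{q\in I}\sigma_H(q).
\]
We call $q$ \emph{light} if $\sigma_H(q)=0$. The next lemma replaces the forest lemma of \cite{HLZ}. It needs no assumption on the minimum degree.

\begin{lem}\label{lem:bip}
If $|B|=k\ge2$, then $\sigma(H)\le k-2$. If $B$ contains no 2-cut of $H$, then $\sigma(H)\le k-3$.
\end{lem}
\begin{proof}
We use induction on $k$. If $k=2$, then $B$ is a 2-cut. A vertex of degree at least 3 then has parallel edges to one of its two neighbors, so $\sigma(H)=0$. If $k\ge3$ and $H$ is a brace, then $\sigma(H)=0$ by Lemma \ref{lem:bipfacts} (iii).

Otherwise take a nontrivial tight cut $\partial(X)$, with $X$ as in Lemma \ref{lem:bipfacts} (ii). Let $H_1=H/\overline X$ and $H_2=H/X$, and let $2k_1$ and $2k_2$ be their orders, so that $k_1+k_2=k+1$. The new vertex of $H_1$ is on the side of $B$, and the new vertex $x$ of $H_2$ is on the side of $I$. Let $a$ be the number of edges of the cut that are removable in $H_1$ but not in $H_2$. By Lemma \ref{lem:tight},
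\[
\sigma(H)\le\sigma(H_1)+a+\sigma(H_2)-\sigma_{H_2}(x).
\]
If the cut has two edges, then $a=0$. Otherwise $a\le\eta_{H_2}(x)\le\sigma_{H_2}(x)+1$. In both cases
\[
\sigma(H)\le\sigma(H_1)+\sigma(H_2)+1\le(k_1-2)+(k_2-2)+1=k-2.
\]
If $B$ contains no 2-cut of $H$, then $B\cap\overline X$ contains no 2-cut of $H_2$. So $\sigma(H_2)\le k_2-3$, and the estimate improves by one.
\end{proof}

\begin{cor}\label{cor:light}
For every $q\in I$, the set $I\setminus\{q\}$ contains at least $\sigma_H(q)+1$ light vertices.
\end{cor}
\begin{proof}
At most $k-2-\sigma_H(q)$ of its $k-1$ vertices are not light.
\end{proof}

\section{Nonremovable edges in bicritical graphs}

We first treat bricks. Dai \cite{Dai} showed by a splicing argument that a brick of order $n$ has at most $3n/2$ nonremovable edges. We need a finer bound, which also counts the vertices meeting no such edge. It comes from the uncrossing method for the perfect matching polytope (see \cite{ELP}).

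\begin{lem}\label{lem:LP}
Let $G$ be a matching covered graph of order $n\ge4$. Let $F\subseteq E(G)$ be such that, for each $e\in F$, some edge outside $F$ depends on $e$. If $z$ vertices are incident with no edge of $F$, then
\[
|F|+\max\{z,1\}\le 3n/2-2.
\]
\end{lem}
\begin{proof}
Consider the following system in $x\in\mathbb R^{E(G)}$ and $\lambda\in\mathbb R$:
\[
x\ge0,\qquad x(\partial(v))=\lambda\quad(v\in V(G)),\qquad x(\partial(X))\ge\lambda\quad(|X|\text{ odd}).
\]
By Edmonds' theorem \cite{Edm}, in every solution $x$ is a nonnegative combination of incidence vectors of perfect matchings. The sum $x^0$ of all these vectors is positive and gives a solution. Fix $x_f=x^0_f$ for all $f\notin F$. What remains is a nonempty polyhedron in the nonnegative orthant of $\mathbb R^{|F|+1}$. Let $(x,\lambda)$ be one of its vertices. If $f\notin F$ depends on $e\in F$, then $x_e\ge x_f>0$. Hence $x>0$, and the $|F|+1$ unknowns are determined by those equations $x(\partial(X))=\lambda$, with $|X|$ odd, that hold at $(x,\lambda)$. Call the corresponding cuts \emph{binding}.

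Two cuts \emph{cross} if each shore of one meets each shore of the other. For crossing binding cuts, choose shores $X$ and $Y$ with $|X\cap Y|$ odd, and let $D$ be the set of edges between $X\setminus Y$ and $Y\setminus X$. Then
\[
2\lambda=x(\partial(X))+x(\partial(Y))=x(\partial(X\cap Y))+x(\partial(X\cup Y))+2x(D).
\]
So $D=\emptyset$, and $\partial(X\cap Y)$ and $\partial(X\cup Y)$ are binding. Moreover, the equation of $X$ is a linear combination of those of $Y$, $X\cap Y$ and $X\cup Y$. Let $\mathcal L$ be a maximal family of pairwise noncrossing binding cuts. If $\partial(Y)\in\mathcal L$ above, then each of the two new cuts crosses fewer members of $\mathcal L$ than $\partial(X)$ does. By induction, the equations of $\mathcal L$ imply those of all binding cuts.

The family $\mathcal L$ has $n$ trivial members. Its nontrivial members split $G$ into contractions $P$ of order at least four with $\sum(|P|-2)=n-2$, so there are at most $n/2-2$ of them. Finally, the equations at the $z$ vertices missed by $F$ involve no unknown but $\lambda$, so they have rank at most one. Hence $|F|+1\le 3n/2-2-(z-1)^+$.
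\end{proof}

The next lemma is part of a theorem of Zhang, Lu, Wang and Yuan \cite{ZLWY}. We include a short proof.

\begin{lem}\label{lem:near}
In a simple near-bipartite brick $L$, every vertex $u$ with $\eta_L(u)\ge3$ is cubic.
\end{lem}
\begin{proof}
Suppose that $\eta_L(u)\ge3$ and $d(u)\ge4$. Let $H[U,W]=L-e_1-e_2$ be matching covered, with $u\in U$. Since $L$ is matching covered and nonbipartite, we may assume that $e_1$ lies inside $U$ and $e_2$ inside $W$. Some perfect matching $M$ contains both. Choose nonremovable edges $uw_1,uw_2\notin M$, and for $i=1,2$ choose an edge $f_i\ne uw_i$ that depends on $uw_i$. Then $f_i\notin M$, so all four edges are in $H$. Write $f_i=a_iy_i$ with $a_i\in U$.

Apply Hall's theorem to $H-uw_i-a_i-y_i$. Together with Lemma \ref{lem:bipfacts} (i), it gives sets $W_i\subseteq W\setminus\{y_i\}$ and $U_i=N_{H-uw_i}(W_i)$ with
\[
|U_i|=|W_i|,\qquad a_i\in U_i,\qquad w_i\in W_i,\qquad u\notin U_i.
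\]
The only neighbor of $u$ in $W_i$ is $w_i$, and $d_H(u)\ge3$. So $W_1\cup W_2\ne W$, and Lemma \ref{lem:bipfacts} (i) gives $|U_1\cup U_2|\ge|W_1\cup W_2|$. Hence $|U_1\cap U_2|\le|W_1\cap W_2|$. As $N_H(W_1\cap W_2)\subseteq U_1\cap U_2$, the same lemma shows that both intersections are empty. In particular, $y_i\notin W_1\cup W_2$.

Take a perfect matching of $L-u-a_i$. Only $|W_i|-1$ vertices of $N_H(W_i)$ are available to it, so it uses $e_2$, and $W_i$ contains an end of $e_2$. Thus $e_2=z_1z_2$ with $z_i\in W_i$, and this matching pairs $W_i\setminus\{z_i\}$ with $U_i\setminus\{a_i\}$. Put $R_i=L-(U_i\cup W_i)$. Then
\begin{equation}\label{eq:nopm}
R_i-y_i-z_{3-i}\ \text{ has no perfect matching,}
\end{equation}
since otherwise $L$ would have a perfect matching containing $f_i$ and $e_2$ but not $uw_i$.

For distinct $x,x'\in W\setminus W_i$, a perfect matching of $L-x-x'$ contains $e_1$ but not $e_2$. If it avoids $uw_i$, then it pairs $W_i$ with $U_i$, and so restricts to a perfect matching of $R_i-x-x'$. By \eqref{eq:nopm}, a perfect matching of $L-y_1-z_2$ therefore contains both $e_1$ and $uw_1$. Hence $u$ is not an end of $e_1$, and $u$ has two neighbors $x,x'\in W\setminus(W_1\cup W_2)$. A perfect matching of $L-x-x'$ avoids one of $uw_1$ and $uw_2$, say $uw_1$. So $R_1-x-x'$ has a perfect matching, and $e_1\in E(R_1)$.

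By \eqref{eq:nopm} and Hall's theorem, some nonempty $A\subseteq U\setminus U_1$ containing no end of $e_1$ satisfies $|N_{R_1}(A)|\le|A|+1$. By \eqref{eq:indep}, $A$ has a neighbor in $W_1$, so $u\in A$. But then $x,x'\in N_{R_1}(A)$, and $A$ cannot be matched in $R_1-x-x'$, a contradiction.
\end{proof}

For a vertex $v$ of a simple brick $L$, put $\eta^*_L(v)=2$ if $\eta_L(v)=d_L(v)=3$, and $\eta_L^*(v)=\eta_L(v)$ otherwise.

\begin{cor}\label{cor:brick}
Let $L$ be a simple brick and let $S\subseteq V(L)$.\\
{\rm (i)} $\eta(L)\le3|L|/2$, with equality only if $L$ is cubic.\\
{\rm (ii)} $|S|+\sum_{v\notin S}\eta^*_L(v)\le3|L|-5$, unless $L\cong K_4$ and $S=\emptyset$.
\end{cor}
\begin{proof}
If $L$ is near-bipartite, Lemma \ref{lem:near} gives (i) and bounds the left side of (ii) by $2|L|-|S|$, which suffices. Otherwise, by Lemma \ref{lem:depend}, Lemma \ref{lem:LP} applies to the set $F$ of nonremovable edges. It gives (i), and the left side of (ii) is at most $\sum_v\max\{\eta_L(v),1\}=2|F|+z\le3|L|-5$.
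\end{proof}

\begin{lem}\label{lem:few}
Let $L$ be a simple brick, and let $Z$ be a set of one or two edges that includes all removable edges of $L$. Then every vertex incident with at most one edge of $Z$ is cubic. If $L-V(Z)$ has no edges, then either $L\cong K_4$, or $L$ is the prism and $|V(Z)|=4$.
\end{lem}
\begin{proof}
By Lemma \ref{lem:depend}, $L$ is near-bipartite, so the first assertion follows from Lemma \ref{lem:near}. Suppose that $L-V(Z)$ has no edges and $|L|\ge6$. By \eqref{eq:indep}, $|L|-|V(Z)|\le|V(Z)|-2$. Hence $|L|=6$ and $|V(Z)|=4$. So $L$ is cubic and nonbipartite of order six, that is, $L$ is the prism.
\end{proof}

Now let $J$ be any bicritical graph. Split $J$ along 2-cuts as in Lemma \ref{lem:glue} for as long as possible, and take the underlying simple graphs of the parts (see \cite{LP86,ZWY}). We fix one outcome and call these simple bricks \emph{the bricks of $J$}. Their vertex sets are the bags of a tree-decomposition of $J$, the \emph{brick tree}. Adjacent bricks share exactly two vertices, so $\sum_L(|L|-2)=|J|-2$. These two vertices form a 2-cut of $J$, and the edge joining them in either brick is called a \emph{marker}.

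A vertex of a brick $L$ is \emph{private} if it lies in no other brick, that is, if it is on no marker of $L$. Let $E_L$ be the set of edges of $J$ represented by the edges of $L$ other than markers. The sets $E_L$ are pairwise disjoint. By Lemma \ref{lem:glue}, an edge of $J$ is nonremovable if and only if it has no parallel edge, belongs to some $E_L$, and is nonremovable in $L$. We use this without further mention.

The \emph{cost} of a vertex $v$ is $c(v)=\min\{d(v),4\}-2$.

\begin{lem}\label{lem:cost}
Let $J$ be bicritical and let $S\subseteq V(J)$. Suppose that each removable edge is assigned to one of its ends, that this end is in $S$, and that $\rho(h)$ edges are assigned to $h\in S$. If exactly $\kappa$ bricks of $J$ have order four and avoid $S$, then
\[
\sum_{v\notin S}c(v)\le\frac32(|J|-2)+\kappa+\sum_{h\in S}(\rho(h)-1)^+.
\]
\end{lem}
\begin{proof}
We distribute the cost of each $v\notin S$ among the bricks containing $v$. If $v$ is private in $L$, put $c_L(v)=c(v)$. Otherwise these bricks form a subtree with at least two leaves. Put $c_L(v)=1$ for two of its leaves, and $c_L(v)=0$ for its other bricks. In such a leaf, $v$ is on only one marker. So in all cases $c(v)\le\sum_Lc_L(v)$, and $v$ is incident with at least $2c_L(v)$ edges of $E_L$.

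Let $a_L(v)$ be the number of edges of $E_L$ at $v$ that are removable in $J$. Then $2c_L(v)\le\eta_L(v)+a_L(v)$. If $d_L(v)=3$ and $c_L(v)=2$, then two edges of $E_L$ at $v$ are parallel, and so $a_L(v)\ge2$. Hence we always have
\[
2c_L(v)\le\eta^*_L(v)+a_L(v).
\]
Let $\rho_L(h)$ be the number of edges of $E_L$ assigned to $h$. Put $R_L=\sum_{h\in S}(\rho_L(h)-1)^+$ and $C_L=\sum_{v\in V(L)\setminus S}c_L(v)$. A removable edge has at most one end outside $S$, so
\[
2C_L\le\sum_{v\in V(L)\setminus S}\eta_L^*(v)+|S\cap V(L)|+R_L.
\]
If $L\cong K_4$ and $L$ avoids $S$, this gives $C_L\le4=\frac32(|L|-2)+1$. Otherwise Corollary \ref{cor:brick} (ii) gives $2C_L\le3(|L|-2)+1+R_L$. As $C_L$ is an integer and $|L|$ is even, we get $C_L\le\frac32(|L|-2)+R_L$. Now sum over $L$, using $\sum_L(\rho_L(h)-1)^+\le(\rho(h)-1)^+$.
\end{proof}

\begin{lem}\label{lem:edges}
A bicritical graph $J$ has at least $\eta(J)-2(|J|-2)$ pairwise nonadjacent 3-lines.
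\end{lem}
\begin{proof}
If $J$ is cubic, take a perfect matching. So assume that $J$ is not cubic. Suppose that some $E_L$ contains more than $2(|L|-2)$ nonremovable edges of $J$. By Corollary \ref{cor:brick} (i), $L$ is cubic of order four or six. Since $J\ne L$, some edge $e$ of $L$ is a marker or represents parallel edges. Hence $L\cong K_4$, and exactly five edges of $E_L$ are nonremovable. The edge of $L$ disjoint from $e$ is then a 3-line of $J$ with private ends. Summing over the bricks proves the lemma.
\end{proof}

\begin{lem}\label{lem:leaf}
Let $J$ be a bicritical graph with at least two bricks. Let $L$ be a leaf of the brick tree, and let $W$ be its set of private vertices.\\
{\rm (i)} If no removable edge of $J$ meets $W$, then all vertices of $W$ are cubic in $J$, and $W$ spans exactly $3|L|/2-5\ge1$ edges.\\
{\rm (ii)} If exactly one removable edge meets $W$, and it has an end outside $W$, then $W$ spans a 3-line of $J$.
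\end{lem}
\begin{proof}
In both cases no parallel edges meet $W$. Apply Lemma \ref{lem:few}, with $Z$ consisting of the marker of $L$ and, in (ii), the removable edge. In (i), it shows that $L$ is cubic. In (ii), $|V(Z)|=3$, and $L\not\cong K_4$ because $L$ has a removable edge. So $L-V(Z)$ has an edge, and its ends are cubic.
\end{proof}

Part (ii) of the following lemma is proved in \cite{HLZ} by a different argument.

\begin{lem}\label{lem:hub}
Let $J$ be a bicritical graph with exactly $r$ removable edges, all incident with a vertex $h$.\\
{\rm (i)} $J$ has at least $\eta_J(h)$ cubic vertices other than $h$.\\
{\rm (ii)} If $r\le2$, then some 3-line of $J$ avoids $h$.\\
{\rm (iii)} If $r\le1$ and every 2-cut of $J$ contains $h$, then two 3-lines of $J$ avoid $h$.
\end{lem}
\begin{proof}
(i) For a brick $L$ containing $h$, let $s_L$ be the number of its markers that avoid $h$. Let $p_L$ be the number of its private vertices, other than $h$, that are cubic in $J$. Beyond each of these $s_L$ markers lies a leaf of the brick tree that avoids $h$, and it has two private cubic vertices by Lemma \ref{lem:leaf} (i). The bricks containing $h$ form a subtree, so all these leaves are distinct. It therefore suffices to show that $E_L$ contains at most $p_L+2s_L$ nonremovable edges $hv$.

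Every removable edge of $L$ that avoids $h$ is a marker. If $L$ is not near-bipartite, then for each of our edges $hv$, some removable edge of $L$ depends on $hv$. These removable edges are distinct and avoid $h$, so there are at most $s_L$ edges $hv$. Suppose that $L$ is near-bipartite. If $v$ is on a marker, that marker avoids $h$; there are at most $2s_L$ such vertices $v$. Otherwise $v$ is private and all edges at $v$ are nonremovable, so $v$ is cubic in $J$ by Lemma \ref{lem:near}.

(ii) and (iii). Suppose first that $J$ has at least two bricks, and take two leaves. If $h$ is private in one of them, then Lemma \ref{lem:leaf} (i) applies to the other. This case cannot occur in (iii). If $h$ is private in neither, then Lemma \ref{lem:leaf} applies to at least one of them when $r\le2$, and to both when $r\le1$.

Now let $L$ be the only brick of $J$. Let $Z$ be the set of edges of $L$ that represent removable edges of $J$; if $r=0$, let $Z$ consist of any one edge at $h$. If $|Z|=2$, then $r=2$, $J=L\not\cong K_4$ and $|V(Z)|=3$, and Lemma \ref{lem:few} gives (ii). If $|Z|=1$, then $L$ is cubic, and the $3|L|/2-5$ edges of $L-V(Z)$ are 3-lines of $J$. This leaves only (iii) with $L\cong K_4$. In that case $J$ is simple, so $J\cong K_4$ and three 3-lines avoid $h$.
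\end{proof}

\begin{lem}\label{lem:chain}
A bicritical graph $J$ with no removable edges and at most two 3-lines is a chain.
\end{lem}
\begin{proof}
If $J$ were a brick, it would be cubic by Lemma \ref{lem:few} and would have at least six 3-lines. So $J$ has at least two bricks. By Lemma \ref{lem:leaf} (i), the brick tree is a path, both its ends are copies of $K_4$, and these contain all the 3-lines. The markers of an inner brick $L$ include all removable edges of $L$. By Lemma \ref{lem:few}, the private vertices of $L$ are cubic, and hence pairwise nonadjacent. By the same lemma, $L$ is $K_4$ or the prism. Finally, no edge of $J$ joins the ends of a marker, as it would be removable.
\end{proof}

\section{Proofs of the main results}

In this section $G$ is a minimal matching covered graph of order $n\ge4$. In particular, $G$ is simple.

We decompose $G$ by the following procedure, starting with $J=G$. If $J$ has no nontrivial barrier, we call $J$ a \emph{bicritical piece}. Otherwise we choose a maximal nontrivial barrier $B$ of $J$. Shrinking each component of $J-B$ to a vertex gives a matching covered bipartite graph $H[B,I]$, which we call a \emph{barrier piece}. We then apply the procedure to $J/\overline{V(Q)}$ for each component $Q$ of $J-B$ with more than one vertex.

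Only nontrivial tight cuts are contracted. So the pieces $P$ satisfy $\sum_P(|P|-2)=n-2$, and every edge of $G$ is nonremovable in some piece by Lemma \ref{lem:tight}.

A vertex $w$ of a piece represents a set $\widehat w\subseteq V(G)$. We call $w$ \emph{real} if $|\widehat w|=1$, and \emph{virtual} otherwise. Each vertex of $G$ is a real vertex of exactly one piece, where it has the same degree as in $G$. The virtual vertices occur in pairs $w,w^*$, which represent the two shores of a contracted cut. Joining the pieces of $w$ and $w^*$ for each pair gives a tree $T$. The pieces containing a given edge of $G$ form the path of $T$ between the pieces in which its ends are real. A virtual vertex of a bicritical piece is called a \emph{hub}. For a vertex $q$ of a barrier piece, $\eta(q)$ and $\sigma(q)$ refer to that piece.

\begin{lem}\label{lem:pieces}
{\rm (i)} In a barrier piece $H[B,I]$, all vertices of $B$ are real, and $\eta(q)=d(q)$ for every real $q\in I$.\\
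{\rm (ii)} If $q$ and $q^*$ both lie in barrier pieces, then each edge at $q$ is nonremovable in one of these two pieces.\\
{\rm (iii)} For every hub $h$, the vertex $h^*$ lies on the side $I$ of a barrier piece. Each removable edge of a bicritical piece can be assigned to a hub incident with it, so that the number $\rho(h)$ of edges assigned to $h$ satisfies
\[
\rho(h)\le\eta(h^*)\le\sigma(h^*)+1.
\]
\end{lem}
\begin{proof}
We show by induction that no graph $J$ to which the procedure is applied has a virtual vertex in a nontrivial barrier. Let $B'$ be a nontrivial barrier of $J/\overline{V(Q)}$, and let $w$ be the new vertex of this graph. If $w\in B'$, then $B\cup(B'\setminus\{w\})$ is a barrier of $J$, contrary to the maximality of $B$. So $w\notin B'$. Then $B'$ is a barrier of $J$, and its vertices are real.

It follows that every edge of a barrier piece has a real end. Thus a barrier piece can only be an end of the path of pieces containing an edge. This gives (i) and (ii).

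By construction, one vertex of each pair $w,w^*$ lies on the side $I$ of a barrier piece. A removable edge of a bicritical piece is nonremovable in some other piece. By the previous paragraph, this is the piece of $h^*$ for an end $h$ of the edge, and we assign the edge to $h$. Finally, $d(h^*)=d(h)\ge3$, so $\eta(h^*)\le\sigma(h^*)+1$.
\end{proof}

We fix such an assignment. Let $\kappa$ be the total number of bricks of bicritical pieces that have order four and contain no hub. Let $p$ be the number of barrier pieces $H[B,I]$ in which $B$ contains a 2-cut of $H$.

\begin{lem}\label{lem:lobes}
If $G$ is not bicritical, then $\kappa+p\le t(G)-1+n_2(G)$.
\end{lem}
\begin{proof}
Among the $p$ barrier pieces, at most $n_2(G)$ contain a real vertex of degree 2. Call the others \emph{active}, and call the $\kappa$ bricks \emph{active} as well. We construct a suitable tree-decomposition with one bag for each active piece or brick, and one further bag.

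Root $T$ at a barrier piece $H_0$. Every other piece has one virtual vertex pointing to its parent, which we call its \emph{top}. Root the brick tree of each bicritical piece at a brick containing the top. This root brick is not active. For an active piece $H[B,I]$, choose a 2-cut in $B$, and let $Y$ be the vertex set of a component left by it that does not contain the top. For an active brick $L$, let $Y$ be the set of vertices that lie in $L$ or a descendant of $L$, but not in the parent of $L$. In both cases $Y$ avoids the top, and $Y$ has exactly two neighbors in its piece, both real. We call $X=\bigcup_{y\in Y}\widehat y$ a \emph{lobe}. It has the same two neighbors in $G$.

\smallskip
\noindent\textbf{Claim 1.} \emph{Two lobes are disjoint and joined by no edge, unless one of them comes from a descendant (brick or piece) of the other and is contained in it.}

For lobes from the same piece, this is clear from the brick tree. Let $X$ and $X'$ come from different pieces $P$ and $P'$, where $P$ is not a descendant of $P'$. Then $X'\subseteq\widehat w$, where $w$ is the virtual vertex of $P$ pointing towards $P'$. Let $Y$ be the set defining $X$. If $w\in Y$, then $P'$ is a descendant of $P$ and $X'\subseteq X$. Otherwise $w$, being virtual, has no neighbor in $Y$. This proves Claim 1.

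\smallskip
\noindent\textbf{Claim 2.} \emph{If $w$ is a virtual vertex of a piece $P$ other than its top, then two vertices of $\widehat w$ lie in no lobe coming from a proper descendant of $P$.}

If $w^*$ lies in a barrier piece, take two vertices of its side $B$, using the chosen 2-cut if the piece is active. If $w^*$ lies in a bicritical piece, then the root brick of that piece meets none of its sets $Y$. This brick contains either three real vertices or a hub $h\ne w^*$. In the latter case we apply the first case to $h$. This proves Claim 2.

\smallskip
In an active piece, no component left by the chosen 2-cut is a single real vertex, since such a vertex would have degree 2. So each component has at least two vertices or is a virtual vertex. By Claim 2, the lobe of an active piece has two vertices lying in no lobe of a descendant. The same holds for an active brick: take its two vertices outside its parent. Hence the lobes are distinct, and each has two vertices lying in no smaller lobe. Also, at least four vertices of $G$ lie in no lobe. If $H_0$ is not active, each of its vertices supplies one. If $H_0$ is active, the chosen 2-cut supplies two, and a component other than $Y$ supplies two more.

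Give each lobe $X$ the bag consisting of $N_G(X)$ and the vertices of $X$ lying in no smaller lobe. Add a root bag consisting of the vertices in no lobe. Join the bag of $X$ to that of the smallest lobe properly containing $X$, or to the root bag if there is none. By Claim 1, this is a tree-decomposition of $G$ in which the bag of $X$ meets its parent exactly in $N_G(X)$. All bags have at least four vertices, as required.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Write $n_i=n_i(G)$. The total cost of the vertices of $G$ is $2n-2n_2-n_3$. Apply Lemma \ref{lem:cost} to every bicritical piece, with $S$ its set of hubs, and charge each term $(\rho(h)-1)^+$ to the vertex $h^*$. By Lemma \ref{lem:pieces}, this charge is at most $\sigma(h^*)$.

Let $H[B,I]$ be a barrier piece with $|B|=k$. Each vertex of $B$ costs at most 2. Each real $q\in I$ costs at most $\sigma(q)$, since $\eta(q)=d(q)$. So the costs and charges in $H$ add up to at most $2k+\sigma(H)$. By Lemma \ref{lem:bip}, this is at most $\frac32(|H|-2)+1$, and at most $\frac32(|H|-2)$ if $H$ is not counted by $p$. Summing over all pieces gives $2n-2n_2-n_3\le\frac32(n-2)+\kappa+p$, that is,
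\[
2n_2+n_3\ge\frac n2+3-\kappa-p.
\]
If $G$ is not bicritical, Lemma \ref{lem:lobes} completes the proof. If $G$ is bicritical, then $p=0$ and $G$ has at most $t(G)$ bricks. So $\kappa\le t(G)-1$, and we are done, unless every brick of $G$ is $K_4$.

In this last case $t(G)=n/2-1$, and we must show that $n_3\le4$ forces $G\cong G_{n/2}$. This is clear if there is only one brick. Otherwise, note that every private vertex is cubic, and each leaf of the brick tree has two private vertices. So the tree is a path, and every inner brick has two disjoint markers. No edge of $G$ joins the ends of a marker, and hence $G\cong G_{n/2}$.
\end{proof}

\begin{lem}\label{lem:descent}
Let $\delta(G)\ge3$, and let $q$ be a light vertex of a barrier piece. Then some bicritical piece $J$ has exactly one hub $h$ and satisfies $\rho(h)\le1$ and $V(J)\setminus\{h\}\subseteq\widehat q$. In particular, $\widehat q$ spans a 3-line of $G$.
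\end{lem}
\begin{proof}
By Lemma \ref{lem:pieces} (i), $q$ is virtual. We use induction on $|\widehat q|$. If $q^*$ lies in a barrier piece, this piece has a light vertex $q'\ne q^*$ by Corollary \ref{cor:light}. If $q^*$ lies in a bicritical piece with another hub $h$, then the piece of $h^*$ has a light vertex $q'\ne h^*$. In both cases $\widehat{q'}$ is a proper subset of $\widehat q$, and induction applies. In the remaining case $q^*$ is the only hub of its piece, and $\rho(q^*)\le\sigma(q)+1=1$. The last assertion follows from Lemma \ref{lem:hub} (ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:3conn}]
We have $t(G)=1$, $n_2(G)=0$ and $G\not\cong G_{n/2}$. So Theorem \ref{thm:main} gives the first bound. If $G$ is bicritical, then it is a brick, and it is cubic by Lemma \ref{lem:few}; all its edges are then 3-lines. Otherwise take a barrier piece. A 2-cut of a piece that consists of real vertices would be a 2-cut of $G$. So this barrier piece has at least three light vertices by Lemma \ref{lem:bip}. By Lemmas \ref{lem:descent} and \ref{lem:hub} (iii), each of the three disjoint sets that they represent spans two 3-lines.
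\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:dense}]
(i) Let $s$ be the total number of hubs. In each bicritical piece take the 3-lines given by Lemma \ref{lem:edges}, and discard those that meet a hub. At most $s$ are discarded. The remaining ones, say $\ell$ in number, are pairwise nonadjacent 3-lines of $G$. Summing over the bicritical pieces $J$, we get
\[
\sum_J\eta(J)\le2\sum_J(|J|-2)+\ell+s.
\]
Let $H[B,I]$ be a barrier piece with $|B|=k$. Every $q\in I$ satisfies $\eta(q)\le\sigma(q)+2$, and $\eta(q)+1\le\sigma(q)+2$ if $q^*$ is a hub. By Lemma \ref{lem:bip}, $\sigma(H)+2k\le3k-2\le2(|H|-2)$. Summing over the barrier pieces, we get
\[
s+\sum_H\eta(H)\le2\sum_H(|H|-2).
\]
Every edge is nonremovable in some piece, so adding the two inequalities gives $m\le2(n-2)+\ell$.

(ii) For a vertex $w$ of a piece, let $\gamma(w)$ and $\overline\gamma(w)$ be the numbers of cubic vertices of $G$ inside and outside $\widehat w$. Thus $\gamma(w)=\overline\gamma(w^*)$ if $w$ is virtual. By Corollary \ref{cor:light} and Lemma \ref{lem:descent}, every vertex $q$ on the side $I$ of a barrier piece satisfies
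\begin{equation}\label{eq:out1}
\overline\gamma(q)\ge2(\sigma(q)+1)\ge\eta(q).
\end{equation}
We claim that every vertex $z$ of a bicritical piece $J$ satisfies
\begin{equation}\label{eq:out2}
\overline\gamma(z)\ge d(z)-\rho(z),
\end{equation}
where $\rho(z)=0$ if $z$ is real. Inflate all edges of $J$ assigned to hubs other than $z$. By Lemma \ref{lem:glue}, the resulting graph is bicritical, and only the edges assigned to $z$ can be removable in it. By Lemma \ref{lem:hub} (i), it has at least $d(z)-\rho(z)$ cubic vertices other than $z$. The real ones among them are cubic in $G$. A hub $h\ne z$ accounts for $2\rho(h)$ new vertices, and can itself be cubic only if $\rho(h)=0$. On the other hand, \eqref{eq:out1} gives $\gamma(h)\ge2(\sigma(h^*)+1)\ge\max\{2,2\rho(h)\}$. This proves \eqref{eq:out2}.

Let $z$ be any vertex of $G$. If $z$ lies in a bicritical piece, then $n_3(G)\ge d(z)$ by \eqref{eq:out2}. If $z$ lies on the side $I$ of a barrier piece, the same follows from \eqref{eq:out1}, since $\eta(z)=d(z)$.

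Finally, let $z\in B$ for a barrier piece $H[B,I]$ with $|B|=k$. Every $q\in I$ satisfies $\gamma(q)\ge d(q)-\eta(q)$. Indeed, the right side is zero if $q$ is real. If $q^*$ is a hub, we use \eqref{eq:out2} and $\rho(q^*)\le\eta(q)$. If $q^*$ lies in a barrier piece, we use \eqref{eq:out1} and Lemma \ref{lem:pieces} (ii). Hence $\gamma(q)\ge d(q)-1-\sigma(q)$ when $d(q)\ge3$. By Lemma \ref{lem:descent}, this also holds when $d(q)=2$. Therefore
\[
n_3(G)\ge|E(H)|-k-\sigma(H)\ge d(z)+3(k-1)-k-(k-2)\ge d(z).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:equal}]
(i) The graph $G_{n/2}$ has four cubic vertices. In every other case, Theorem \ref{thm:main} and $t(G)\le n/2-1$ give $n_3(G)\ge5$.

(ii) We have seen that a chain has exactly two 3-lines. Conversely, let $G$ have exactly two 3-lines. By Lemma \ref{lem:chain}, it suffices to show that $G$ is bicritical. Suppose that it is not.

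By Lemma \ref{lem:descent}, a barrier piece $H[B,I]$ has at most two light vertices. By Lemma \ref{lem:bip}, it follows that $\sigma(q)\le1$ for all $q\in I$. So all vertices of $I$ are virtual, and $\rho(h)\le2$ for every hub $h$. Hence every leaf of $T$ is a bicritical piece, and it contains a 3-line with real ends by Lemma \ref{lem:hub} (ii). Thus $T$ is a path, and its two end pieces contain the two 3-lines of $G$. Every barrier piece now has $|I|=2$, so $\sigma$ vanishes on it, and $\rho(h)\le1$ for every hub $h$.

\smallskip
\noindent\textbf{Claim.} \emph{Every hub is cubic and has a real cubic neighbor in its piece.}

Let $J$ be a bicritical piece with hub set $S$. Then $|S|\in\{1,2\}$, and exactly $2-|S|$ of the 3-lines of $J$ avoid $S$. Choose distinct edges $e_h$ at the hubs $h\in S$, where $e_h$ is the edge assigned to $h$ if there is one, and inflate them. The resulting graph is bicritical and has no removable edges. Its 3-lines are the $|S|$ new ones and possibly some 3-lines of $J$ that avoid $S$. By Lemma \ref{lem:chain} it is a chain, and the new copies of $K_4$ are ends of this chain. So $J$ arises by gluing the remaining members of the chain.

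If $J$ were $K_4$ or the prism, more than $2-|S|$ of its 3-lines would avoid $S$. Hence at least two members remain. Let $W_1$ and $W_2$ be the sets of vertices of $J$ that lie only in the first and only in the last of them. These vertices are cubic in $J$. Each $W_i$ induces either a single edge or a simple graph with four vertices and four edges. So the number $|W_i\cap S|+|E(J[W_i\setminus S])|$ is at least 1, with equality only if $|W_i|=2$. The two numbers add up to at most $|S|+(2-|S|)=2$. Therefore both equal 1, and $S\subseteq W_1\cup W_2$. This proves the claim.

\smallskip
Let $h$ be the hub of an end piece of $T$, and let $v$ be a real cubic neighbor of $h$. Let the piece of $h^*$ have sides $B=\{b,b'\}$ and $I=\{h^*,q\}$, where $vb\in E(G)$. The edge $vb$ is not one of the two 3-lines of $G$, so $d(b)\ge4$. Hence
\[
d(q)=d(b)+d(b')-d(h^*)\ge4+3-3=4.
\]
By the claim, $q^*$ is not a hub. So it lies in a barrier piece, whose side $B'$ has two vertices. The edges at $q$ join $B$ to $B'$ in $G$. Since $G$ is simple, they are exactly the four possible edges. Each of them has a parallel edge in both barrier pieces, and so is removable in both. This contradicts Lemma \ref{lem:pieces} (ii).
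\end{proof}

\section{A problem}

In Tutte's decomposition of a 2-connected graph along its 2-cuts, both the 3-connected components and the cycles can contribute to $t(G)$. We do not know whether it is enough to count the former. Let $t_3(G)$ be the number of 3-connected components of $G$.

\begin{prob}
Does every minimal matching covered graph $G$ of order $n\ge4$ satisfy $2n_2(G)+n_3(G)\ge n/2+3-t_3(G)$?
\end{prob}

The proof of Theorem \ref{thm:main} gives a positive answer when $G$ is bicritical or 3-connected.

\end{document}
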